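\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\hh}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}
\pagestyle{plain}
\title{Which commutative semigroups satisfy Sinai's factor theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinai proved that an ergodic measure preserving map, invertible or not, factors onto every Bernoulli shift of no greater entropy. The invertible statement has since been extended to all countably infinite groups. We determine the countable commutative cancellative monoids for which the theorem holds: they are those which contain a translate of a half-space of their group of differences.

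In particular the theorem is false for two commuting endomorphisms. For every $d\geq2$ there are actions of $\N^d$ with a Bernoulli natural extension and with no non-trivial Bernoulli factor.

The positive part comes from a relative one-sided factor theorem which needs no ergodicity. The same result shows that Sinai's theorem does hold for the $\N^2$-action of a finite-valued ergodic field whose natural filtration is commuting.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article deals with Bernoulli factors of non-invertible measure preserving actions. Throughout, $P$ is a countably infinite, commutative, cancellative monoid, written additively, and $G=P-P$ is its group of differences. The main example is $P=\N^2$, with $\N=\{0,1,\dots\}$, whose actions are the pairs of commuting endomorphisms.

Let $T=(T_g)_{g\in G}$ be a measure preserving action on a standard probability space $(\Omega,\A,\mu)$. A \emph{$P$-filtration} is a family $(\F_g)_{g\in G}$ of sub-$\sigma$-algebras such that
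\begin{enumerate}[label=(\roman*)]
\item $\F_g=T_{-g}\F_0$ for all $g$;
\item $\F_g\subset\F_{g'}$ whenever $g'-g\in P$;
\item the $\F_g$ generate $\A$.
\end{enumerate}
The maps $T_{-u}$, $u\in P$, define an action of $P$ on the quotient space given by $\F_0$. Every measure preserving action of $P$ arises in this way from its natural extension (see \cite{BBD} on invertible extensions). The words \emph{free}, \emph{ergodic} and \emph{entropy} refer to $T$.

For a random variable $\xi$ we write $\xi_g=\xi\circ T_g$ and $\xi_F=(\xi_g)_{g\in F}$. We call $\xi$ \emph{adapted} if it is $\F_0$-measurable, and a \emph{partition} if it takes finitely many values. Every finite subset of $G$ has a translate in $P$ and a translate in $-P$. Hence the action of $P$ factors onto the Bernoulli shift with law $p^{P}$ if and only if there is an adapted $\xi$ such that $(\xi_g)_{g\in G}$ is i.i.d.\ with law $p$.

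For $P=\N$, Sinai \cite{Si} proved that such a $\xi$ exists as soon as $T$ is ergodic and $H(p)\leq h(T)$. Ornstein and Weiss \cite{OW75} gave another proof, and further one-sided codings were built by del Junco \cite{dJ} and Propp \cite{Pr}. When $P$ is a group, adaptedness is no constraint. In that case the theorem is known for $\Z^d$ \cite{KW}, for amenable groups \cite{OW87}, and for all countably infinite groups \cite{Se}. Thouvenot \cite{Th} gave a relative version for $\Z$.

Much less is known for several non-invertible maps. The Rokhlin lemma, on which the classical proofs rest, was extended to $\N^d$ by Avila and Candela \cite{AC}. To our knowledge the factor theorem had been neither proved nor disproved for $\N^2$. We settle the question for every $P$.

A \emph{half-space} is a submonoid $\Lambda$ of $G$ with $\Lambda\cup(-\Lambda)=G$. It defines a translation invariant total preorder: $g\preceq g'$ if $g'-g\in\Lambda$.

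The article is arranged as follows. Section \ref{sec:prelim} contains two elementary facts. Section \ref{sec:half} proves a relative factor theorem for half-spaces (Theorem \ref{thm:rel}). Section \ref{sec:general} gives a counterexample (Theorem \ref{thm:ex}) and the resulting criterion (Theorem \ref{thm:main}), which reads as follows.

-- If $P$ contains a translate of a half-space, then every free ergodic action of $P$ factors onto every finite-state Bernoulli shift of no greater entropy.

-- If it does not, for instance if $P=\N^d$ with $d\geq2$, then for every $h\in(0,\infty)$ some action of $P$ has the Bernoulli shift of entropy $h$ as natural extension and has no non-trivial Bernoulli factor.

In Section \ref{sec:plane} we return to $\N^2$ and recover Sinai's conclusion for fields with a commuting natural filtration (Theorem \ref{thm:comm}).

\section{Invariant sets and half-spaces}\label{sec:prelim}

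Let $\J$ be the $\sigma$-algebra of $T$-invariant sets. The next lemma is classical for $G=\Z$; see \cite[Lemma 1]{GLV}.

\begin{lem}\label{lem:inv}
For every $P$-filtration and every $g$, we have $\J\subset\F_g$.
\end{lem}

\begin{proof}
The family $(\F_g)$ is directed, so its union is dense in $\A$. If $f\in L^2$ is invariant, the number $\|f-\E[f\mid\F_g]\|_2$ does not depend on $g$, and its infimum over $g$ is zero.
\end{proof}

When $P$ contains no translate of a half-space, one can place many copies of a finite window so that none of them meets the past of another.

\begin{prop}\label{prop:sep}
Suppose that $P$ contains no translate of a half-space. For every non-empty finite $W\subset G$ and every $m\geq0$ there is a set $V\ni0$ with $|V|=2^m$, $|V-V|\leq3^m$ and
\begin{equation}\label{eq:sep}
(v+W)\cap(v'+W-P)=\emptyset\qquad\text{for all distinct }v,v'\in V.
\end{equation}
\end{prop}

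\begin{proof}
We first show that for each $a\in G$ there is $u$ with $a+u\notin P$ and $a-u\notin P$. Suppose that this fails for some $a$. Taking $u=0$ gives $a\in P$. If also $-a\in P$, then $P$ is a half-space, which is excluded.

So $-a\notin P$. As in the usual construction of valuations, let $\Lambda\supset P$ be a submonoid which is maximal among those not containing $-a$. If neither $g$ nor $-g$ were in $\Lambda$, we could write $-a=b+kg=b'-k'g$ with $b,b'\in\Lambda$ and $k,k'\geq1$. This would give
\[
-a=k'b+kb'+(k+k'-1)a\in\Lambda .
\]
Hence $\Lambda$ is a half-space. For $b\in\Lambda$ take $u=2a+b$. Then $a-u=-a-b$ is not in $\Lambda$, so it is not in $P$, and therefore $a+u=3a+b\in P$. Thus $3a+\Lambda\subset P$, a contradiction.

We now argue by induction on $m$, starting from $V=\{0\}$. Given $V$, put $W'=V+W$. Choose $a$ with $W'-W'\subset a-P$, and $u$ as above. Then $u+W'$ misses $W'-P$, and $W'$ misses $u+W'-P$. So $V\cup(V+u)$ satisfies \eqref{eq:sep} and has $2|V|$ elements. Its difference set is $V-V+\{0,u,-u\}$.
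\end{proof}

\section{Bernoulli factors in the case of a half-space}\label{sec:half}

\subsection{A relative factor theorem}

Let $\B$ be a $T$-invariant sub-$\sigma$-algebra. For a partition $\alpha$, the information function $\iota(\alpha\mid\B)$ equals $-\log\mu(\alpha=a\mid\B)$ on $\{\alpha=a\}$. Its mean is $H(\alpha\mid\B)$. Mutual information is denoted by $I$ and Kullback--Leibler divergence by $\KL$. We need the Shannon--McMillan theorem in the following form \cite{Ki,WZ}.

\begin{theorem*}
There is an invariant function $\hh(\alpha\mid\B)$ such that, along every F{\o}lner sequence, $|F|^{-1}\iota(\alpha_F\mid\B)\to\hh(\alpha\mid\B)$ in $L^1$.
\end{theorem*}

The mean $h(\alpha\mid\B)$ of this function is the usual relative entropy. It is the infimum of $|F|^{-1}H(\alpha_F\mid\B)$ over non-empty finite sets $F$, and it satisfies
\begin{equation}\label{eq:AR}
h(\alpha\mid\B)\leq h(\beta\mid\B)+h(\alpha\mid\B\vee\beta_G).
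\end{equation}
Replacing $\alpha$ by $\alpha_W$, with $W$ finite and non-empty, does not change $\hh(\alpha\mid\B)$. The chain rule for $\iota$ gives
\begin{equation}\label{eq:cont}
\E\big(\hh(\alpha\mid\B)-\hh(\beta\mid\B)\big)^+\leq H(\alpha\mid\beta).
\end{equation}
Let $\hh(T\mid\B)$ be the essential supremum of $\hh(\alpha\mid\B)$ over all partitions. It equals $h(T)$ when $T$ is ergodic and $\B$ is trivial.

\begin{theorem}\label{thm:rel}
Let $\Lambda\neq G$ be a half-space and $(\F_g)$ a $\Lambda$-filtration. Assume that $T$ is free or that $G=\Z$. Let $\B$ be an invariant $\sigma$-algebra such that
\begin{equation}\label{eq:imm}
\E[f\mid\B]\ \text{is adapted for every bounded adapted }f.
\end{equation}
Let $p$ be a $\B\cap\J$-measurable probability vector on a finite set $K$, with $H(p)\leq\hh(T\mid\B)$ almost surely. Then there is an adapted $K$-valued $\xi$ such that, conditionally on $\B$, the $\xi_g$ are independent with law $p$.
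\end{theorem}

The proof occupies the rest of this section. It follows Ornstein's scheme of successive corrections \cite{Or,OW75}. Each correction is the sequential coupling of Marton \cite{Ma}. The randomness which this coupling needs is drawn from the past of the system by a random tree code, a device from information theory (see \cite[Chapter 6]{Ga}).

We begin with a reduction. Split $\Omega$ into countably many sets of $\B\cap\J$ on each of which $p$ has a fixed support and its non-zero entries are bounded below. These sets are in $\F_0$ by Lemma \ref{lem:inv}, and the hypotheses pass to each of them. So they can be treated separately, and those where $p$ is a point mass are trivial. Thus we assume that $|K|\geq2$ and that all entries of $p$ are at least some constant $c>0$.

We may also assume that $T$ is free. Indeed, for $G=\Z$ the function $\hh(T\mid\B)$ vanishes on the set of points of any given period, because a partition has boundedly many names there.

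The \emph{defect} of a $K$-valued $\xi$ is
\[
\Delta(\xi)=\E[-\log p(\xi)]-h(\xi\mid\B).
\]
By \eqref{eq:cont} and Fano's inequality, it is continuous for the distance $\mu(\xi\neq\xi')$. For finite $F$,
\begin{equation}\label{eq:KL}
\E\,\KL\big(\mu(\xi_F\in\cdot\mid\B)\,\big\|\,p^F\big)=|F|\,\E[-\log p(\xi)]-H(\xi_F\mid\B)\leq|F|\,\Delta(\xi).
\end{equation}
So $\Delta\geq0$, and it is enough to find an adapted $\xi$ with $\Delta(\xi)=0$.

\begin{prop}\label{prop:step}
For every adapted $K$-valued $\xi$ and every $\lambda>0$,
\[
\inf\big\{\mu(\xi'\neq\xi)+\lambda\Delta(\xi'):\ \xi'\text{ adapted and $K$-valued}\big\}\leq\sqrt{\Delta(\xi)/2}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Start from a constant $\xi^0$. Proposition \ref{prop:step}, applied with large values of $\lambda$, gives adapted $\xi^k$ with
\[
\Delta(\xi^{k+1})\leq4^{-k},\qquad\mu(\xi^{k+1}\neq\xi^k)\leq\sqrt{\Delta(\xi^k)/2}+2^{-k}.
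\]
This sequence converges almost surely. Its limit is adapted and has defect zero.
\end{proof}

\subsection{Adapted towers}

A \emph{tile} is a finite set $F\ni0$ such that $G$ is a disjoint union of translates of $F$. Products of a box and a finite group, taken in finitely generated subgroups of $G$, provide a F{\o}lner sequence of tiles. The Rokhlin lemma \cite{OW87} states that, for a free action, a tile $F$ and $\eps>0$, there is a set $B$ such that the $T_gB$, $g\in F$, are disjoint and cover a set of measure greater than $1-\eps$. We call such a $B$ an \emph{$(F,\eps)$-base}.

\begin{lem}\label{lem:tower}
Let $F$ be a tile, $\eps>0$, and $\psi\geq0$ an integrable function. There is an $(F,\eps)$-base $B\in\bigcap_{g\in F}\F_g$ with $|F|\int_B\psi\,d\mu\leq\E\psi+\eps$.
\end{lem}

\begin{proof}
Approximate an $(F,\eps/2)$-base by a set belonging to some $\F_g$, and remove from that set its translates by the non-zero elements of $F-F$. If the approximation is close enough, we get an $(F,\eps)$-base $B'$ belonging to some $\F_s$.

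Each $T_uB'$ is an $(F,\eps)$-base and lies in $\F_{s-u}$. It lies in $\bigcap_{g\in F}\F_g$ for all $u$ in a suitable translate of $\Lambda$, and this translate contains a F{\o}lner sequence. Along that sequence the averages of $\one_{T_uB'}$ converge boundedly in probability to $\mu(B'\mid\J)$, which is at most $1/|F|$. So $B=T_uB'$ works for some such $u$.
\end{proof}

\subsection{Coding along a finite set}

\begin{lem}\label{lem:code}
Let $\xi$ be adapted and $K$-valued, and let $\lambda,\delta>0$. There is an adapted partition $\alpha$ with the following property. For arbitrarily large tiles $F$ there is a $K^F$-valued, $\B\vee\alpha_F$-measurable variable $Y$, with $Y_g$ being $\F_g$-measurable for each $g\in F$, such that the functions
\[
d=\#\{g\in F:Y_g\neq\xi_g\},\qquad\phi=\iota(\alpha_F\mid\B\vee Y)-\sum_{g\in F}\log p(Y_g)
\]
satisfy
\begin{equation}\label{eq:code}
|F|^{-1}\,\E[d+\lambda\phi]\leq\sqrt{\Delta(\xi)/2}+\lambda\big(h(\alpha\mid\B)+\delta\big).
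\end{equation}
\end{lem}

Here $Y_g$ denotes a coordinate of $Y$, not a translate.

\begin{proof}
Every partition can be approximated by one which is measurable for some $\F_s$, and a translate of the latter is adapted. By \eqref{eq:cont} we can therefore choose an adapted partition $\alpha$, with values in a set $A$, such that $\xi$ is a function of $\alpha$ and $\kappa=\min\{\hh(\alpha\mid\B),H(p)\}$ satisfies $\E[H(p)-\kappa]<\delta/3$. Fix an integer $m$ with $m^{-1}\log|K|<\delta/3$. Let $F$ run through a F{\o}lner sequence of tiles, and put $n=|F|$. All limits below are taken along this sequence.

\smallskip
1. \emph{Slabs.} The classes of the preorder are the cosets of $\Lambda\cap(-\Lambda)$, a subgroup of infinite index. By the F{\o}lner property they meet $F$ in $o(n)$ points, uniformly. So there are sets $\emptyset=L_0\subset L_1\subset\dots\subset L_m=F$ with $|L_i|/n\to i/m$, where $L_i=\{g\in F:g\preceq a_i\}$ for $0<i<m$. We put $L_{m+1}=F$.

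For $u\in\Lambda$, the set $(L_i-u)\setminus L_i$ is contained in $(F-u)\setminus F$. The same holds for $F\setminus L_i$ with $u$ in place of $-u$. Hence, for $0<i<m$, both $L_i$ and $F\setminus L_i$ are F{\o}lner sequences.

\smallskip
2. \emph{A random code.} Enumerate $F$ in an order compatible with $\preceq$. Each $L_i$ is then an initial segment. Let $q_g$ be the conditional law of $\xi_g$ given $\B$ and the $\xi_{g'}$ with $g'$ earlier in the enumeration. By \eqref{eq:imm}, $q_g$ is $\F_g$-measurable.

Let $\chi(k,q,p,t)$ be a Borel maximal coupling. This means that if $k$ has law $q$ and $t$ is uniform on $[0,1]$ and independent of $k$, then $\chi(k,q,p,t)$ has law $p$ and differs from $k$ with probability $\|q-p\|_{TV}$.

On an extension of the space take an array $U=(U_{g,w})$ of independent uniform variables, independent of $\A$. It is indexed by the $g\in L_j\setminus L_{j-1}$ and $w\in A^{L_{j-1}}$, for $1\leq j\leq m$. For $g\in L_j\setminus L_{j-1}$ put
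\[
\widetilde U_g=U_{g,\alpha_{L_{j-1}}},\qquad Y_g=\chi(\xi_g,q_g,p,\widetilde U_g).
\]
For each fixed value of $U$, the variable $Y$ has the required measurability, since $p$ is $\F_g$-measurable by Lemma \ref{lem:inv}.

The $\widetilde U_g$ are independent, uniform, and independent of $\A$. So $Y_g$ has law $p$ given $\B$ and the earlier pairs $(\xi_{g'},\widetilde U_{g'})$. It follows that
\begin{equation}\label{eq:iid}
Y_{F\setminus L_i}\text{ has law }p^{F\setminus L_i}\text{ given }\B\vee\xi_{L_i}\qquad(0\leq i\leq m).
\end{equation}
By Pinsker's inequality, the Cauchy--Schwarz inequality, the chain rule and \eqref{eq:KL},
\begin{equation}\label{eq:d}
\E d=\sum_{g\in F}\E\|q_g-p\|_{TV}\leq\Big(\frac n2\sum_{g\in F}\E\KL(q_g\|p)\Big)^{1/2}\leq n\sqrt{\Delta(\xi)/2}.
\end{equation}

\smallskip
3. \emph{Early input and late output are almost independent.} Let $L=L_i$. We use \eqref{eq:iid}, then the fact that $Y$ is a function of $\B$, $\xi_F$ and $\widetilde U$, and finally step 1:
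\begin{align*}
I(\alpha_L;Y_{F\setminus L}\mid\B)&=I(\alpha_L;Y_{F\setminus L}\mid\B\vee\xi_L)\leq I(\alpha_L;\xi_{F\setminus L}\mid\B\vee\xi_L)\\
&\leq H(\alpha_L\mid\B)+H(\alpha_{F\setminus L}\mid\B)-H(\alpha_F\mid\B)=o(n).
\end{align*}
For $0\leq i\leq m$ put $\iota_i=\iota\big((\alpha_{L_i},Y_{F\setminus L_{i+1}})\mid\B\big)$ and
\[
s_i=\iota(\alpha_{L_i}\mid\B)+\iota(Y_{F\setminus L_{i+1}}\mid\B)-\iota_i.
\]
We have just seen that $\E s_i=o(n)$. Also $\E e^{-s_i}\leq1$, so $\E s_i^-\leq1$ and $\E|s_i|=o(n)$. The Shannon--McMillan theorem, \eqref{eq:iid} and the law of large numbers now give
\begin{equation}\label{eq:iota}
\Big\|\frac{\iota_i}n-\frac im\,\hh(\alpha\mid\B)-\frac{(m-i-1)^+}m\,H(p)\Big\|_1\longrightarrow0.
\end{equation}
The limit of $\iota_i/n$ is at least $(1-1/m)\kappa$ for every $i$.

\smallskip
4. \emph{Entropy of the output.} We work conditionally on $\B$. Let $\nu$ be the law of $\alpha_F$, and let $Y(a)$ be the output which the array $U$ assigns to the word $a\in A^F$, so that $Y=Y(\alpha_F)$. Then $\iota(Y\mid\B\vee U)=-\log Z$, where
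\[
Z=\sum_{a'}\nu(a')\,\one_{\{Y(a')=Y(\alpha_F)\}}.
\]
Given $a$ and $a'$, let $i\leq m$ be the largest index such that they agree on $L_i$. Outside $L_{i+1}$, the word $Y(a')$ is computed from entries of $U$ which are not used for $Y(a)$. Hence
\[
\mu\big(Y(a')=y\mid Y(a)=y\big)\leq\mu\big(Y(a')_{F\setminus L_{i+1}}=y_{F\setminus L_{i+1}}\big).
\]
Multiply by $\nu(a')$ and sum over the $a'$ with a given $i$. The result is at most the probability that $\alpha_{L_i}=a_{L_i}$ and $Y_{F\setminus L_{i+1}}=y_{F\setminus L_{i+1}}$. Therefore
\[
\E[Z\mid\B\vee\alpha_F\vee Y]\leq\sum_{i=0}^me^{-\iota_i}.
\]
By Jensen's inequality and \eqref{eq:iota},
\begin{equation}\label{eq:out}
H(Y\mid\B\vee U)\geq\E\min_i\iota_i-\log(m+1)\geq n(1-1/m)\,\E\kappa-o(n).
\end{equation}

\smallskip
5. \emph{Fixing the array.} For a fixed value of $U$, the variable $Y$ is $\B\vee\alpha_F$-measurable, so $H(\alpha_F\mid\B\vee Y)=H(\alpha_F\mid\B)-H(Y\mid\B)$. By \eqref{eq:iid} and \eqref{eq:out}, the average of $\E\phi$ over the values of $U$ is
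\[
H(\alpha_F\mid\B)-H(Y\mid\B\vee U)+n\,\E H(p)\leq n\big(h(\alpha\mid\B)+2\delta/3\big)+o(n).
\]
Together with \eqref{eq:d}, this shows that for large $n$ some value of $U$ satisfies \eqref{eq:code}.
\end{proof}

\subsection{From the finite code to a stationary one}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $\delta,\eps>0$. Take $\alpha$, $F$ and $Y$ from Lemma \ref{lem:code}, and then $B$ from Lemma \ref{lem:tower} with $\psi=d+\lambda\phi$. Define $\xi'=Y_g\circ T_{-g}$ on $T_gB$, for $g\in F$, and $\xi'=\xi$ off the tower. Since $B$ and $Y_g$ are $\F_g$-measurable, $\xi'$ is adapted. Since $p$ is invariant,
\begin{gather}
\mu(\xi'\neq\xi)=\int_Bd\;d\mu,\label{eq:t1}\\
\E[-\log p(\xi')]\leq-\int_B\sum_{g\in F}\log p(Y_g)\,d\mu+\eps\log\frac1c.\label{eq:t2}
\end{gather}

Let $\C$ be the invariant $\sigma$-algebra generated by $\B$, $\xi'$ and $B$. Let $\beta$ be equal to $\alpha_F$ on $B$, to a constant on the other levels of the tower, and to $\alpha$ off the tower, with disjoint alphabets in the three cases. Then $\alpha$ is a function of $\beta_{-F}$, so $h(\alpha\mid\C)\leq H(\beta\mid\C)$.

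We have $H(\beta\mid\C)\leq\E[-\log r(\beta)]$ for every $\C$-measurable probability vector $r$. Off the tower take $r$ uniform on $A$, and on the levels other than $B$ take a point mass. On $B$ take $r=\mu(\alpha_F\in\cdot\mid\B\vee Y)$, which is allowed because $Y=\xi'_F$ on $B$. With \eqref{eq:AR} this gives
\begin{equation}\label{eq:t3}
h(\alpha\mid\B)\leq h(\xi'\mid\B)+H(\one_B)+\int_B\iota(\alpha_F\mid\B\vee Y)\,d\mu+\eps\log|A|.
\end{equation}
We combine \eqref{eq:t1}--\eqref{eq:t3} and then use the two lemmas:
\begin{align*}
\mu(\xi'\neq\xi)+\lambda\Delta(\xi')&\leq\int_B\psi\,d\mu-\lambda h(\alpha\mid\B)+\lambda\Big(H(\one_B)+\eps\log\frac{|A|}c\Big)\\
&\leq\sqrt{\Delta(\xi)/2}+\eps+\lambda\Big(\delta+H(\one_B)+\eps\log\frac{|A|}c\Big).
\end{align*}
Recall that $\mu(B)\leq1/|F|$ and that $A$ depends neither on $F$ nor on $\eps$. Let $|F|\to\infty$, then $\eps\to0$, then $\delta\to0$.
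\end{proof}

\section{Bernoulli factors in the general case}\label{sec:general}

\subsection{A Bernoulli field with no adapted Bernoulli factor}

The \emph{natural filtration} of a stationary field $(X_g)_{g\in G}$ is $\F_g=\sigma(X_{g-P})$.

\begin{theorem}\label{thm:ex}
Suppose that $P$ contains no translate of a half-space, and let $0<h<\infty$. There are a finite-valued stationary field $X$ and finite sets $V_n\subset G$ such that:
\begin{enumerate}[label=(\alph*)]
\item the action of $G$ defined by $X$ is isomorphic to the Bernoulli shift of entropy $h$;
\item every non-zero integrable $f$ adapted to the natural filtration satisfies
\[
|V_n|^{-2}\,\E\Big(\sum_{v\in V_n}f\circ T_v\Big)^4\longrightarrow\infty .
\]
\end{enumerate}
Consequently no non-constant adapted variable has independent translates, or even $4$-wise independent ones.
\end{theorem}

The last assertion follows from (b). Apply it to a centered indicator function of the variable: $4$-wise independence would bound the expression by $3$.

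The field is obtained from an i.i.d.\ field by occasionally copying a window to many places, none of which can see another in its past. An adapted function cannot detect the copying, so it takes nearly the same value at all these places too often. Large deviations were used in a similar way by Marton and Shields \cite{MS} as an obstruction to finitary coding.

\smallskip
\emph{Parameters.} Fix $\eps\in(0,1/2)$ and finite sets $0\in E_1\subset E_2\subset\cdots$ with union $G$. Put $Q_0=\{0\}$. Given $Q_{n-1}$, let $W_n=E_n+Q_{n-1}$, choose $m_n$ with $(4/3)^{m_n}\geq4^n|W_n|^2$, and let $V_n$ be given by Proposition \ref{prop:sep} for $W_n$ and $m_n$. Then put
\[
R_n=V_n+W_n,\quad D_n=R_n-R_n,\quad Q_n=W_n+D_n-R_n,\quad\rho_n=\frac{\eps2^{-n}}{|D_n|}.
\]
We have $0\in W_n\subset R_n\subset D_n\subset W_{n+1}$. Since $|D_n|\leq3^{m_n}|W_n|^2$,
\begin{equation}\label{eq:rho}
\rho_n|V_n|^2\geq\eps2^n .
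\end{equation}

\emph{Copying maps.} Let $z\in\{0,1\}^G$. Call $c$ an \emph{$n$-centre} of $z$ if $z_c=1$ and $z$ vanishes on the rest of $c+D_n$. The sets $c+R_n$ attached to distinct $n$-centres are disjoint. By \eqref{eq:sep}, so are the sets $v+W_n$, $v\in V_n$. Hence we can define $\tau_n[z]:G\to G$ by
\[
\tau_n[z](c+v+w)=c+w\qquad(c\text{ an $n$-centre},\ v\in V_n,\ w\in W_n),
\]
and as the identity elsewhere. For a configuration $y$ on $G$, put $\Phi_n(y,z)=y\circ\tau_n[z]$. This map commutes with translations, and its value at $g$ depends only on $(y,z)$ restricted to $g+D_n-R_n$.

\smallskip
\emph{The field.} Let $U,M^1,M^2,\dots$ be independent i.i.d.\ fields on $G$. Here $U_g$ has a law $q$ on a finite set $A$, and $M^n_g\in\{0,1\}$ has mean $\rho_n$. We write $\mu$ for the underlying probability and $\omega^n=(U,M^1,\dots,M^n)$. We apply $\Phi_n$ to configurations of this type, with the last component in the role of $z$. For $0\leq n\leq N$ let
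\[
X^{n,N}=\Phi_{n+1}\circ\dots\circ\Phi_N(\omega^N).
\]
Then $X^{n,N}=\omega^n\circ\sigma_{n,N}$, where
\[
\sigma_{N,N}=\mathrm{id},\qquad\sigma_{n-1,N}=\sigma_{n,N}\circ\tau_n[M^n\circ\sigma_{n,N}].
\]
The map $\sigma_{n,N}$ depends only on the $M^k$ with $k>n$. Moreover,
\begin{equation}\label{eq:window}
X^{0,N}_g\text{ is a function of }(X^{n,N}_{g+u})_{u\in Q_n}\text{ which depends neither on $g$ nor on $N$.}
\end{equation}

Say that a map $G\to G$ \emph{isolates} a set if it fixes each point of the set and sends the complement into the complement. It then isolates every subset. Let
\[
\Omega_n=\{M^k=0\text{ on }D_k\text{ for all }k>n\},\qquad\text{so that}\qquad\mu(\Omega_n)\geq1-\eps2^{-n}.
\]
We claim that
\begin{equation}\label{eq:isol}
\text{on $\Omega_n$, the map $\sigma_{n,N}$ isolates $W_{n+1}$ for every $N\geq n$.}
\end{equation}
This is a downward induction from $k=N$. Suppose that $k>n$ and that $\sigma_{k,N}$ isolates $W_{k+1}$. Then $M^k\circ\sigma_{k,N}$ vanishes on $D_k\supset W_k-R_k$. So no set $c+R_k$ attached to one of its $k$-centres meets $W_k$. Hence $\tau_k[M^k\circ\sigma_{k,N}]$ isolates $W_k$, and so does $\sigma_{k-1,N}$.

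By \eqref{eq:window} and \eqref{eq:isol}, on $\Omega_n$ the restriction of $X^{0,N}$ to $E_{n+1}$ does not depend on $N\geq n$. So $X=\lim_NX^{0,N}$ exists almost surely. It is a factor of an i.i.d.\ field, and $X_0=U_0$ on $\Omega_0$.

\begin{lem}\label{lem:copy}
Let $\Gamma_n=\Omega_n\cap\{0\text{ is an $n$-centre of }M^n\}$ and $v\in V_n$. Then:
\begin{enumerate}[label=(\arabic*)]
\item $\mu(\Gamma_n)\geq\rho_n/2$;
\item on $\Gamma_n$ we have $X_{v+e}=X_e$ for all $e\in E_n$;
\item $X_{v-P}$ has the same law given $\Gamma_n$ as given $\Omega_{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Switching $M^n_0$ from $0$ to $1$ carries $\Omega_{n-1}$ to $\Gamma_n$ and multiplies the measure by $\rho_n/(1-\rho_n)$. This gives (1). It also shows that the switch carries $\mu(\cdot\mid\Omega_{n-1})$ to $\mu(\cdot\mid\Gamma_n)$.

Fix $N\geq n$ and fix values of $(M^k)_{k\geq n}$ for which $\Omega_{n-1}$ holds. The map $\sigma=\sigma_{n,N}$ is not affected by the switch, and it isolates $D_n$ by \eqref{eq:isol}. So $M^n\circ\sigma$ vanishes on $D_n$ before the switch, and the switch modifies it only at $0$. As $D_n$ is symmetric, this creates the $n$-centre $0$ and neither creates nor destroys any other.

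Let $s$ and $s'$ be the map $\sigma_{n-1,N}$ before and after the switch. Then $s$ isolates $R_n$. The map $s'$ agrees with $s$ outside $R_n$, and $s'(v'+w)=w$ for all $v'\in V_n$ and $w\in W_n$. Since $W_n=E_n+Q_{n-1}$, assertion (2) follows from \eqref{eq:window}.

By \eqref{eq:sep}, the set $v+W_n-P$ meets $R_n$ exactly in $v+W_n$. On this set we therefore have $s'=\theta\circ s$, where $\theta$ is the permutation of $G$ which exchanges $w$ and $v+w$ for each $w\in W_n$. The field $\omega^{n-1}$ is i.i.d.\ and independent of $(M^k)_{k\geq n}$. So $\omega^{n-1}\circ s$ and $\omega^{n-1}\circ s'$ have the same law on $v+W_n-P$. By \eqref{eq:window}, this proves (3) for $X^{0,N}$, and we let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
(b) Let $f$ be a non-zero integrable function of $X_{-P}$. Put $f_n=\E[f\mid X_{E_n\cap(-P)}]$, so that $\delta_n=\|f-f_n\|_1\to0$. For $v\in V_n$, Lemma \ref{lem:copy}(3) gives
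\[
\E\big[|f-f_n|\circ T_v\bigm|\Gamma_n\big]=\E\big[|f-f_n|\circ T_v\bigm|\Omega_{n-1}\big]\leq2\delta_n .
\]
By Lemma \ref{lem:copy}(2), $f_n\circ T_v=f_n$ on $\Gamma_n$. Hence $\E[|f\circ T_v-f|\mid\Gamma_n]\leq4\delta_n$. Let $S_n=\sum_{v\in V_n}f\circ T_v$. Using Lemma \ref{lem:copy}(3) again, with $v=0$, we get
\[
|V_n|^{-1}\,\E\big[|S_n|\bigm|\Gamma_n\big]\geq\E\big[|f|\bigm|\Omega_{n-1}\big]-4\delta_n\longrightarrow\|f\|_1 .
\]
By Jensen's inequality,
\[
|V_n|^{-2}\,\E S_n^4\geq\tfrac12\rho_n|V_n|^2\big(\|f\|_1^4-o(1)\big),
\]
which tends to infinity by \eqref{eq:rho}.

(a) Suppose that $q$ is not a point mass, and let $g\neq0$. The event $\Omega_0\cap T_{-g}\Omega_0$ has probability at least $1-2\eps>0$ and is independent of $U$. On it $X_0=U_0$ and $X_g=U_g$. So $T_g$ acts non-trivially on the factor defined by $X$. This factor is ergodic and $G$ is abelian, so it is free. By Ornstein and Weiss \cite{OW87}, a free factor of a Bernoulli shift over a countable amenable group is isomorphic to a Bernoulli shift, and Bernoulli shifts of equal entropy are isomorphic.

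It remains to adjust the entropy. Couple two fields $U$ and $U'$ site by site, and use the same $M^k$ for both. Then $\mu(X_0\neq X_0')=\mu(U_0\neq U_0')$, so $h(X)$ is continuous in $q$. It is zero when $q$ is a point mass. When $q$ is uniform it is at least $(1-\eps)\log|A|-\log2$, by Fano's inequality. So it takes the value $h$ for suitable $A$ and $q$.
\end{proof}

\underline{Remark 1.} The field $X$ differs from an i.i.d.\ field at any given site with probability at most $\eps$, and $\eps$ is arbitrarily small.

\smallskip
\underline{Remark 2.} For $P=\N^2$ the points of $V_n$ have distinct first coordinates. Let $\F_{-1,\infty}=\bigvee_j\F_{-1,j}$. By Burkholder's inequality and (b), no non-zero adapted $f\in L^4$ satisfies $\E[f\mid\F_{-1,\infty}]=0$. So this field has positive entropy but carries no non-zero adapted martingale difference with a fourth moment.

\subsection{The criterion}

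\begin{theorem}\label{thm:main}
For a countably infinite commutative cancellative monoid $P$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $P$ contains a translate of a half-space of $G$.
\item Every free ergodic action of $P$ factors onto the Bernoulli shift with law $p^P$, for every finite probability vector $p$ such that $H(p)$ is at most the entropy of the action.
\item Every action of $P$ whose natural extension is isomorphic to a non-trivial Bernoulli shift has a non-trivial Bernoulli factor.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), say $a+\Lambda\subset P$. If $\Lambda=G$, then $P=G$ and (b) is Sinai's theorem for amenable groups \cite{OW87}. Otherwise put $\F'_g=\bigvee_{u\in\Lambda}\F_{g-a-u}$. This is a $\Lambda$-filtration, and $\F_0'\subset\F_0$. Theorem \ref{thm:rel} with $\B$ trivial gives (b).

A non-trivial Bernoulli shift is free and ergodic and has positive entropy, so (b) implies (c). Finally, (c) implies (a) by Theorem \ref{thm:ex}.
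\end{proof}

Thus Sinai's theorem holds for $\N\times\Z^{d-1}$, for the non-negative rationals under addition, and for the lattice points of any closed linear half-space of $\mathbb R^d$, rational or not. It fails for $\N^d$ when $d\geq2$, because a half-space contains all positive multiples of $(1,-1,0,\dots,0)$ or of its opposite. For the same reason it fails for the positive integers under multiplication.

\section{Commuting filtrations in the plane}\label{sec:plane}

Let $P=\N^2$ and $\F_{i,\infty}=\bigvee_j\F_{i,j}$. The filtration is \emph{commuting} if, for all integrable $f$,
\[
\E\big[\E[f\mid\F_{i,j}]\bigm|\F_{i',j'}\big]=\E[f\mid\F_{\min(i,i'),\min(j,j')}].
\]
This is the standard assumption in the theory of two-parameter martingales, and it removes the obstruction of Section \ref{sec:general}.

\begin{theorem}\label{thm:comm}
Let $X$ be a stationary ergodic field on $\Z^2$, with values in a finite set $A$, whose natural filtration is commuting. For every finite probability vector $p$ with $H(p)\leq h(X)$, there is an adapted $\xi$ such that $(\xi_{i,j})$ is i.i.d.\ with law $p$.
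\end{theorem}

We apply Theorem \ref{thm:rel} first along columns and then along rows. The vertical shift need not be ergodic, so different columns may carry different amounts of entropy. To handle this we use an observation of Giraudo, Lesigne and Voln\'y \cite[Lemma 1 and Proposition 2]{GLV}: conditioning on the invariant sets of one generator commutes with conditioning on the filtration.

\begin{proof}
Let $\I$ be the $\sigma$-algebra of $T_{0,1}$-invariant sets, and $\I_i=\I\cap\F_{i,\infty}$. Lemma \ref{lem:inv} and the mean ergodic theorem, both applied to $T_{0,1}$ on $\F_{i,\infty}$, give
\begin{equation}\label{eq:GLV}
\I_i\subset\F_{i,j}\ \text{ for all }j,\qquad\E[f\mid\I]=\E[f\mid\I_i]\ \text{ for }f\in L^1(\F_{i,\infty}).
\end{equation}
In particular the $\I_i$ generate $\I$.

\smallskip
1. \emph{Columns.} Consider $T_{0,1}$ on $\F_{0,\infty}$, with the filtration $(\F_{0,j})_j$ and with $\B=\F_{-1,\infty}\vee\I_0$. By commutation, $\F_{0,0}$ and $\F_{-1,\infty}$ are independent given $\F_{-1,0}$. Since $\I_0\subset\F_{0,0}$, they are also independent given $\F_{-1,0}\vee\I_0$. So for bounded adapted $f$ we have $\E[f\mid\B]=\E[f\mid\F_{-1,0}\vee\I_0]$, and \eqref{eq:imm} holds.

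The function $\eta=\hh(X_{0,0}\mid\B)$ of this $\Z$-action is $\I_0$-measurable, with values in $[0,\log|A|]$. As $\I_0\subset\F_{0,-1}$,
\[
\E\eta=H(X_{0,0}\mid\F_{-1,\infty}\vee\F_{0,-1})=h(X).
\]
The last equality is the formula of Conze \cite{Co}, which expresses entropy by conditioning on the lexicographic past.

Choose an $\I_0$-measurable probability vector $r$ on $A$ with $H(r)=\eta$, for instance on the segment joining a point mass to the uniform law. Put $r_i=r\circ T_{i,0}$. Theorem \ref{thm:rel} gives an adapted $\zeta$ such that, for each $i$, the column $(\zeta_{i,j})_j$ has law $r_i^{\Z}$ given $\F_{i-1,\infty}\vee\I_i$.

Let $f$ be bounded and $\F_{i-1,\infty}$-measurable, and let $\varphi$ be a bounded function on $A^\Z$. By \eqref{eq:GLV},
\[
\E\big[f\,\varphi((\zeta_{i,j})_j)\bigm|\I\big]=\E\big[f\,\varphi((\zeta_{i,j})_j)\bigm|\I_i\big]=\E[f\mid\I]\int\varphi\,dr_i^{\Z}.
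\]
By induction on the number of columns, given $\I$ all the $\zeta_{i,j}$ are independent, and $\zeta_{i,j}$ has law $r_i$.

\smallskip
2. \emph{Rows.} Put $\G_i=\I_i\vee\sigma(\zeta_{k,0}:k\leq i)$, and note that $\G_0\subset\F_{0,0}$. Consider $T_{1,0}$ on $\bigvee_i\G_i$, with the filtration $(\G_i)$ and with $\B=\I$. Condition \eqref{eq:imm} holds by \eqref{eq:GLV}.

The conditional information of $(\zeta_{i,0})_{0\leq i<n}$ given $\I$ is $-\sum_{i<n}\log r_i(\zeta_{i,0})$. Given $\I$, its terms are independent, with means $\eta\circ T_{i,0}$ and uniformly bounded variances. Since $T$ is ergodic, $T_{1,0}$ is ergodic on $\I$. Hence $\hh(\zeta\mid\I)=\E\eta=h(X)\geq H(p)$ almost surely.

Theorem \ref{thm:rel} now gives a $\G_0$-measurable $\xi$ such that $(\xi_{i,0})_i$ has law $p^\Z$ given $\I$. For each $j$, the row $(\xi_{i,j})_i$ has that same conditional law and is measurable for $\I\vee\sigma(\zeta_{i,j}:i\in\Z)$. By step 1 these $\sigma$-algebras are independent given $\I$. So the field $(\xi_{i,j})$ is i.i.d.\ with law $p$.
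\end{proof}

\underline{Remark 3.} Step 1 does not carry over to $d\geq3$, because commutation then gives no control of conditional expectations with respect to joins of the $\F_g$. We do not know whether Theorem \ref{thm:comm} holds in higher dimension, nor what replaces Theorem \ref{thm:main} for non-commutative amenable monoids.

\begin{thebibliography}{99}

\bibitem{AC} A. Avila and P. Candela, \emph{Towers for commuting endomorphisms, and combinatorial applications}, Ann. Inst. Fourier \textbf{66} (2016), 1529--1544.

\bibitem{BBD} R. Brice\~no, \'A. Bustos-Gajardo and M. Donoso-Echenique, \emph{Extensibility and denseness of periodic monoid actions}, arXiv:2502.00312.

\bibitem{Co} J.-P. Conze, \emph{Entropie d'un groupe ab\'elien de transformations}, Z. Wahrsch. Verw. Gebiete \textbf{25} (1972), 11--30.

\bibitem{dJ} A. del Junco, \emph{Finitary codes between one-sided Bernoulli shifts}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 285--301.

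\bibitem{Ga} R. G. Gallager, \emph{Information Theory and Reliable Communication}, Wiley, 1968.

\bibitem{GLV} D. Giraudo, E. Lesigne and D. Voln\'y, \emph{What can be the limit in the CLT for a field of martingale differences?}, arXiv:2405.14447.

\bibitem{KW} Y. Katznelson and B. Weiss, \emph{Commuting measure-preserving transformations}, Israel J. Math. \textbf{12} (1972), 161--173.

\bibitem{Ki} J. C. Kieffer, \emph{A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space}, Ann. Probab. \textbf{3} (1975), 1031--1037.

\bibitem{Ma} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory \textbf{32} (1986), 445--446.

\bibitem{MS} K. Marton and P. C. Shields, \emph{The positive-divergence and blowing-up properties}, Israel J. Math. \textbf{86} (1994), 331--348.

\bibitem{Or} D. S. Ornstein, \emph{Bernoulli shifts with the same entropy are isomorphic}, Adv. Math. \textbf{4} (1970), 337--352.

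\bibitem{OW75} D. S. Ornstein and B. Weiss, \emph{Unilateral codings of Bernoulli systems}, Israel J. Math. \textbf{21} (1975), 159--166.

\bibitem{OW87} D. S. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem{Pr} J. Propp, \emph{Coding Markov chains from the past}, Israel J. Math. \textbf{75} (1991), 289--328.

\bibitem{Se} B. Seward, \emph{Positive entropy actions of countable groups factor onto Bernoulli shifts}, J. Amer. Math. Soc. \textbf{33} (2020), 57--101.

\bibitem{Si} Ya. G. Sinai, \emph{On a weak isomorphism of transformations with invariant measure}, Mat. Sb. \textbf{63(105)} (1964), 23--42.

\bibitem{Th} J.-P. Thouvenot, \emph{Quelques propri\'et\'es des syst\`emes dynamiques qui se d\'ecomposent en un produit de deux syst\`emes dont l'un est un sch\'ema de Bernoulli}, Israel J. Math. \textbf{21} (1975), 177--207.

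\bibitem{WZ} T. Ward and Q. Zhang, \emph{The Abramov--Rokhlin entropy addition formula for amenable group actions}, Monatsh. Math. \textbf{114} (1992), 317--329.

\end{thebibliography}

\end{document}
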